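\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tL}{\tilde{\mathcal{L}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\la}{\lambda}
\newcommand{\vep}{\varepsilon}
\newcommand{\Ptop}{P_{\mathrm{top}}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Differentiability of pressure and maximal entropy measures]
{A short proof of the differentiability of pressure and maximal entropy measures in non-uniformly expanding dynamics}
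\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Bomfim, Castro and Varandas that, for an open class of non-uniformly expanding local diffeomorphisms, the topological pressure and the maximal entropy measure are $C^1$ functions of the dynamics. A spectral gap is obtained directly from the intermediate value theorem, and both linear response formulas follow from a single identity. The proof uses no cones, no spectral perturbation theory and no second derivatives. In particular, it applies to $C^1$ maps and potentials.
\end{abstract}

\subjclass[2020]{37C30, 37C40, 37D25, 37D35}
\keywords{Non-uniform expansion, topological pressure, maximal entropy measure, linear response}

\maketitle

\section{Introduction}

Since the work of Sinai, Ruelle and Bowen, transfer operators have been a basic tool for constructing equilibrium states (see \cite{Bo75}). Once these measures are known to be unique, one may ask how they and the topological pressure respond to a change of the dynamics. For uniformly hyperbolic systems, classical answers include the differentiability of the topological entropy of Anosov flows \cite{KKPW89} and of SRB measures \cite{Ru97}. We refer to \cite{Ba14} for a survey of such linear response results.

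The question is more delicate when expansion and contraction coexist, since nearby maps need not be conjugate. For an open class of such maps, Varandas and Viana \cite{VV10} constructed equilibrium states, and Castro and Varandas \cite{CV13} proved a spectral gap on H\"older and $C^r$ functions by means of Birkhoff cones. Bomfim, Castro and Varandas \cite[Theorem~C]{BCV16} then showed that the pressure and the maximal entropy measure are $C^1$ functions of the map in the $C^2$ topology. Their proof starts from the gaps on $C^1$ and $C^2$. It differentiates the transfer operator between spaces of different regularity, expands the derivative of its $n$th iterate, and controls the resulting sums as $n\to\infty$. Higher derivatives and more general equilibrium states have since been treated, for expanding maps in \cite{BC19} and for non-uniformly expanding maps in \cite{BBCS24}, the latter again relying on \cite{CV13}. There are also general tools for perturbations that lose regularity, such as the spectral theorem of Gou\"ezel and Liverani \cite{GL06} and the fixed point theorem of Sedro \cite{Se18}. These require estimates on a scale of Banach spaces.

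The purpose of this note is to prove the theorem of \cite{BCV16}, together with the spectral gap behind it, from one estimate on first derivatives. Let $\cL$ be the transfer operator, and let $\nu$ be a probability measure with $\cL^*\nu=\la\nu$. The argument has two steps.

First, a function $u$ with $\int u\,d\nu=0$ vanishes somewhere, so it is bounded in terms of its derivative. The zeroth order term in the usual bound for $D(\cL u)$ can therefore be absorbed into the first order term. This makes $\la^{-1}\cL$ a strict contraction of the invariant hyperplane $\ker\nu$.

Second, if $\cL_t^*\nu_t=\la_t\nu_t$ for a perturbed system, then
\[
\int(\cL_t-\cL)u\,d\nu_t=\int(\la_t-\cL)u\,d\nu_t .
\]
Taking for $u$ the unperturbed eigenfunction gives the derivative of $\la_t$. Taking the solution of an unperturbed Poisson equation gives the derivative of $\nu_t$. In both cases $\cL_t$ is differentiated only once, on a fixed $C^1$ function.

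Both steps have precedents. Kloeckner \cite[Theorem~3.3]{Kl19} combined average contraction of the inverse branches with the vanishing of zero-mean functions to get a gap for the zero potential, and reached nearby potentials by quantitative perturbation theory. Our observation is that this argument applies directly to the weighted, non-normalized operator, and then covers the potentials of \cite{BCV16}. The formula for $D(\cL u)$ on which it rests is also the starting point for cone invariance in \cite{CV13}. The second step combines the classical Hellmann--Feynman identity for eigenvalues with the Poisson equation method for Markov operators, as used by Hairer and Majda \cite{HM10}. The only dynamical result that we quote is the variational theorem of \cite{VV10}. As in \cite{BCV16}, it identifies $\log\la$ with the pressure and, for the zero potential, $\nu$ with the maximal entropy measure. It concerns one map at a time and plays no part in the estimates.

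Section~\ref{s.statements} contains the setting and the statements. In Section~\ref{s.prelim} we prove a differentiability criterion and the spectral gap. The main results are proved in Section~\ref{s.diff}. Section~\ref{s.appl}, which is not needed for them, gives two further consequences and an example.

\section{Statement of the main results}\label{s.statements}

\subsection{Setting}\label{ss.setting}

Throughout, $M$ is a compact connected Riemannian manifold without boundary, of diameter $\Delta$. We write $C^r=C^r(M,\R)$, $\|u\|_0=\sup|u|$, $\|u\|_1=\|u\|_0+\|Du\|_0$ and $\osc u=\sup u-\inf u$. For a measure $\eta$ we put $\eta(u)=\int u\,d\eta$. Under a local diffeomorphism $f:M\to M$ all points have the same number $d=\deg(f)$ of preimages.

For smooth data, the hypotheses of \cite{BCV16} provide constants $\sigma>1$, $L\ge1$, $q<d$, $\vep>0$ and an open set $\cA\subset M$ with the following properties:
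\begin{itemize}
\item[(H1)] $\|Df(y)^{-1}\|$ is at most $L$ on $\cA$ and at most $\sigma^{-1}$ off $\cA$, with $L$ close to $1$;
\item[(H2)] $\cA$ lies in a union of $q$ open sets on each of which $f$ is injective;
\item[(P$'$)] the potential $\phi$ satisfies $\osc\phi<\vep$ and $\|D\phi\|_0<\vep$.
\end{itemize}
The constants are related by
\begin{equation}\label{eq.constants}
e^{\vep}\Theta+2m\vep L^\alpha\Delta^\alpha<1,
\qquad
\Theta=\frac{(d-q)\sigma^{-\alpha}+qL^\alpha[1+(L-1)^\alpha]}{d}.
\end{equation}
Here $\alpha\in(0,1]$ is a H\"older exponent. The integer $m\ge1$ is such that every function which is $(C,\alpha)$-H\"older on balls of a fixed small radius $\delta\le1$ is $(Cm,\alpha)$-H\"older on $M$. In \cite{BCV16} the constants obey a second inequality, and higher derivatives of $\phi$ are also small. We need neither assumption.

The natural exponent for smooth data is $\alpha=1$. If $\alpha<1$, we take ``$L$ close to $1$'' to include $L\le2$.\footnote{Some such bound is implicit in \cite{BCV16}. For small $\alpha$, inequality \eqref{eq.constants} alone allows a circle map with a fixed point of multiplier less than $1/d$, and then the spectral gap on $C^1$ used there fails.}
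For $r\ge1$, let $\cF^r$ be an open set of $C^r$ local diffeomorphisms satisfying (H1) and (H2) with such constants. The tangent space to $\cF^r$ at $f$ is the space $\Gamma^r_f$ of $C^r$ maps $H:M\to TM$ with $H(y)\in T_{f(y)}M$.

\subsection{Transfer operators and equilibrium states}

The transfer operator of the pair $(f,\phi)$ is
\[
\cL u(x)=\cL_{f,\phi}u(x)=\sum_{f(y)=x}e^{\phi(y)}u(y).
\]
An \emph{eigenmeasure} is a Borel probability measure $\nu$ such that $\cL^*\nu=\la\nu$ for some number $\la$. Necessarily $\la=\nu(\cL1)$.

The pressure $\Ptop(f,\phi)$ is the supremum of $h_\mu(f)+\mu(\phi)$ over invariant probability measures $\mu$. Those attaining it are the \emph{equilibrium states}, called \emph{maximal entropy measures} when $\phi\equiv0$. They are related to $\cL$ as follows.

\begin{theorem}[{\cite[Theorems A, B, 4.1 and Proposition 6.1]{VV10}}]\label{thm.VV}
Let $f$ satisfy {\rm(H1)} and {\rm(H2)}, and let $\phi$ be H\"older continuous with $qe^{\osc\phi}<d$. Assume that $L$ is as close to $1$ as prescribed in \cite[Section~3.1]{VV10}. Then $\Ptop(f,\phi)$ is the logarithm of the spectral radius of $\cL$ on $C^0$. Moreover, equilibrium states exist, and each is absolutely continuous with respect to an eigenmeasure.
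\end{theorem}

The inequality $qe^{\osc\phi}<d$ follows from \eqref{eq.constants}, because $\Theta\ge q/d$. This theorem is applied in \cite{BCV16} to all the pairs considered there. Accordingly, its requirement on $L$ is understood to be part of (H1).

\subsection{Main results}

The following is \cite[Theorem~C]{BCV16}, together with its formulas for the derivatives. There the maps and the potential are at least $C^2$.

\begin{maintheorem}\label{thm.A}
Let $r\ge1$ and let $\phi\in C^1$ satisfy {\rm(P$'$)}.
\begin{itemize}
\item[(i)] The function $\cF^r\ni f\mapsto\Ptop(f,\phi)$ is $C^1$, and for $H\in\Gamma^r_f$
\[
D_f\Ptop(f,\phi)\cdot H=-\int(Dh+hD\phi)\cdot(Df)^{-1}H\,d\nu.
\]
Here $\nu$ is the unique eigenmeasure of $\cL_{f,\phi}$, and $h\in C^1$ is the eigenfunction with the same eigenvalue and $\nu(h)=1$.
\item[(ii)] Each $f\in\cF^r$ has a unique maximal entropy measure $\mu_f$. The map $\cF^r\ni f\mapsto\mu_f\in(C^2)^*$ is $C^1$ for the norm of $(C^2)^*$, and
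\[
D_f\mu_f(g)\cdot H=-\sum_{n\ge0}d^{-n}\int D(\cL_{f,0}^{\,n}\,g)\cdot(Df)^{-1}H\,d\mu_f .
\]
\item[(iii)] If $\cF^r\ni f\mapsto g_f\in C^2$ is differentiable at $f_0$, then so is $f\mapsto\int g_f\,d\mu_f$.
\end{itemize}
\end{maintheorem}

We deduce it from a statement about transfer operators alone, whose proof does not use Theorem~\ref{thm.VV}. For a $C^1$ local diffeomorphism $f$ and $\phi\in C^1$, put
\[
\theta(f)=\max_{x\in M}\frac1d\sum_{f(y)=x}\|Df(y)^{-1}\|,
\qquad
\tau=\tau(f,\phi)=\theta(f)\,e^{\osc\phi}\,(1+\Delta\|D\phi\|_0).
\]
Let $\cU$ be the set of pairs $(f,\phi)$ with $\tau<1$.

\begin{maintheorem}\label{thm.B}
The set $\cU$ is open in $C^1(M,M)\times C^1$. Every $(f,\phi)\in\cU$ has a unique eigenmeasure $\nu$, and its eigenvalue $\la$ is the spectral radius of $\cL$ on $C^0$. For every $\beta\in(0,1)$ the maps
\[
(f,\phi)\mapsto\log\la\in\R
\qquad\text{and}\qquad
(f,\phi)\mapsto\nu\in(C^{1+\beta})^*
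\]
are $C^1$ on $\cU$. Their derivatives are given by \eqref{eq.dlambda} and \eqref{eq.dnu} below.
\end{maintheorem}

\section{Preliminaries}\label{s.prelim}

\subsection{Differentiability on spaces of maps}\label{ss.charts}

Embed $M$ smoothly in some $\R^N$, and let $\kappa$ be the projection of a tubular neighborhood onto $M$. The usual chart of $C^r(M,M)$ at $f$ is $H\mapsto\kappa\circ(f+H)$, defined for small $H\in\Gamma^r_f\subset C^r(M,\R^N)$. Hence, to prove that a function $\Phi$ of the dynamics is $C^1$ in every $C^r$ topology, $r\ge1$, it suffices to prove that $F\mapsto\Phi(\kappa\circ F)$ is $C^1$ on the corresponding open subset of the Banach space $C^1(M,\R^N)$. Compactness reduces this to differentiation along lines.

\begin{lemma}\label{l.criterion}
Let $E\subset E_0$ and $V\subset V_0$ be compact inclusions of Banach spaces, let $W$ be a Banach space, and let $U\subset E$ be open. Let $A:U\times E_0\times V_0\to W$ be continuous, and bilinear in its last two variables. Suppose that a map $\Phi$ from $U$ to the bounded operators $V\to W$ satisfies
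\begin{equation}\label{eq.ftc}
\Phi(p+\xi)v-\Phi(p)v=\int_0^1A(p+t\xi,\xi,v)\,dt
\end{equation}
for all $v\in V$ and all segments $[p,p+\xi]\subset U$. Then $\Phi$ is $C^1$ for the operator norm, and $D\Phi(p)\xi=A(p,\xi,\cdot)$.
\end{lemma}

\begin{proof}
The product of the unit balls of $E$ and $V$ is relatively compact in $E_0\times V_0$. On this set, therefore, $A(p',\cdot,\cdot)\to A(p,\cdot,\cdot)$ uniformly as $p'\to p$. In other words, $p\mapsto A(p,\cdot,\cdot)$ is continuous for the norm of bilinear maps $E\times V\to W$. Subtracting $A(p,\xi,v)$ from \eqref{eq.ftc} thus leaves a remainder of norm at most $o(\|\xi\|_E)\|v\|_V$.
\end{proof}

\subsection{Spectral gap for the transfer operator in $C^1$}

Local diffeomorphisms form an open subset of $C^1(M,M)$. By the inverse function theorem, $d$ is locally constant on it and the $d$ points of $f^{-1}(x)$ move continuously with $(f,x)$. Differentiating along the inverse branches gives
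\begin{equation}\label{eq.DL}
D(\cL u)(x)=\sum_{f(y)=x}e^{\phi(y)}\big(Du(y)+u(y)D\phi(y)\big)\,Df(y)^{-1}.
\end{equation}
Since $M$ is compact, it follows that $(f,\phi,u)\mapsto\cL_{f,\phi}u$ is continuous when all spaces carry the $C^1$ topology. Likewise $\tau$ is continuous, so $\cU$ is open.

\begin{proposition}\label{p.gap}
Every $(f,\phi)\in\cU$ has a unique eigenmeasure $\nu$. If $\la$ is its eigenvalue and $\tL=\la^{-1}\cL$, then
\begin{equation}\label{eq.gap}
\|\tL^nu\|_1\le(1+\Delta)\,\tau^n\|Du\|_0
\qquad\text{for all $n\ge0$ and all $u\in C^1$ with $\nu(u)=0$.}
\end{equation}
\end{proposition}

\begin{proof}
As in \cite{Bo75}, the Schauder--Tychonoff theorem gives a fixed point $\nu$ of the weak$^*$ continuous map $\eta\mapsto\cL^*\eta/\eta(\cL1)$ on probability measures. This is an eigenmeasure. Since $\cL1\ge\la_*:=d\,e^{\inf\phi}$, the eigenvalue of any eigenmeasure is at least $\la_*$.

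Let $u\in C^1$ satisfy $\nu(u)=0$. As $M$ is connected, $u$ has a zero, and so $\|u\|_0\le\Delta\|Du\|_0$. By \eqref{eq.DL},
\[
\|D(\cL u)\|_0\le d\,\theta(f)\,e^{\sup\phi}\,(1+\Delta\|D\phi\|_0)\,\|Du\|_0=\tau\la_*\|Du\|_0 .
\]
Since $\nu(\cL u)=\la\nu(u)=0$, we may iterate, and we obtain
\[
\|\cL^nu\|_1\le(1+\Delta)\|D(\cL^nu)\|_0\le(1+\Delta)(\tau\la_*)^n\|Du\|_0 .
\]
This implies \eqref{eq.gap}. If $\nu'$ is any eigenmeasure, it also gives $|\nu'(u)|\le\la_*^{-n}\|\cL^nu\|_0\to0$. Taking $u=g-\nu(g)$, we find $\nu'(g)=\nu(g)$ for all $g\in C^1$, so $\nu'=\nu$.
\end{proof}

For $g\in C^1$ define
\begin{equation}\label{eq.R}
Rg=\sum_{n\ge0}\tL^n\big(g-\nu(g)\big),
\qquad\text{and set}\qquad
h=1+R(\tL1).
\end{equation}
By \eqref{eq.gap} the series converges in $C^1$, and
\begin{equation}\label{eq.poisson}
Rg-\tL Rg=g-\nu(g),\qquad\nu(Rg)=0 .
\end{equation}
For $g=\tL1$ we have $\nu(g)=1$, and these identities become
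\begin{equation}\label{eq.h}
\tL h=h,\qquad\nu(h)=1 .
\end{equation}
Applying \eqref{eq.gap} to $g-\nu(g)h$ now gives
\begin{equation}\label{eq.limit}
\tL^ng\to\nu(g)\,h\quad\text{in $C^1$, for every $g\in C^1$.}
\end{equation}
In particular $h$ is determined by \eqref{eq.h}. The norm of the positive operator $\tL^n$ on $C^0$ is $\|\tL^n1\|_0$, which tends to $\|h\|_0\ne0$. Hence $\la$ is the spectral radius of $\cL$ on $C^0$.

\begin{lemma}\label{l.continuity}
The measure $\nu$ (in the weak$^*$ topology), the number $\la$ and the function $h\in C^1$ depend continuously on $(f,\phi)\in\cU$. The function $Rg\in C^1$ depends continuously on $(f,\phi,g)\in\cU\times C^1$.
\end{lemma}

\begin{proof}
Let $(f_k,\phi_k)\to(f,\phi)$ in $\cU$. For $u\in C^1$ we have $\nu_k(\cL_ku)=\nu_k(\cL_k1)\,\nu_k(u)$, and $\cL_ku\to\cL u$ uniformly. So every accumulation point of $(\nu_k)$ is an eigenmeasure of $\cL$. By uniqueness $\nu_k\to\nu$, and then $\la_k=\nu_k(\cL_k1)\to\la$. Consequently each term of the series in \eqref{eq.R} is a continuous function of $(f,\phi,g)$ with values in $C^1$. By \eqref{eq.gap} and the continuity of $\tau$, the series converges locally uniformly in $(f,\phi,g)$. Thus $Rg$ is continuous, and so is $h$.
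\end{proof}

\section{Differentiability results}\label{s.diff}

\subsection{Differentiability of the eigenvalue and the eigenmeasure}\label{ss.proofB}

Here we finish the proof of Theorem~\ref{thm.B}. Let $E=C^1(M,\R^N)\times C^1$, and let $U\subset E$ be the open set of points $p=(F,\phi)$ such that $f=\kappa\circ F$ is defined and $(f,\phi)\in\cU$. Fix $p\in U$ and $\xi=(H,\chi)\in E$. For small $t$ put
\[
f_t=\kappa\circ(F+tH),\qquad\phi_t=\phi+t\chi .
\]
The objects attached to $(f_t,\phi_t)$ carry the subscript $t$, which we drop at $t=0$. Define a continuous vector field $X$ and an operator $B:C^1\to C^0$, both linear in $\xi$, by
\[
X(y)=Df(y)^{-1}D\kappa(F(y))H(y),
\qquad
Bu=\chi u-(Du+uD\phi)\cdot X .
\]
When $F=f$ and $H\in\Gamma_f^1$, we simply have $X=(Df)^{-1}H$.

Let $u\in C^1$. By the implicit function theorem, the $d$ solutions $y$ of $f_t(y)=x$ are locally $C^1$ functions of $(t,x)$, with $\partial_ty=-X(y)$ at $t=0$. Hence $(t,x)\mapsto\cL_tu(x)$ is $C^1$, and since $M$ is compact,
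\begin{equation}\label{eq.dL}
\frac{\cL_tu-\cL u}{t}\longrightarrow\cL(Bu)\qquad\text{uniformly on $M$ as $t\to0$.}
\end{equation}
On the other hand, $\cL_t^*\nu_t=\la_t\nu_t$ gives the exact identity
\[
\nu_t(\cL_tu-\cL u)=(\la_t-\la)\,\nu_t(u)+\la\,\nu_t(u-\tL u).
\]
Divide it by $\la t$. By \eqref{eq.dL} and the weak$^*$ convergence $\nu_t\to\nu$, the left side then tends to $\nu(\tL Bu)=\nu(Bu)$. Therefore
\begin{equation}\label{eq.key}
\frac{\la_t-\la}{\la t}\,\nu_t(u)+\frac{\nu_t(u-\tL u)}{t}\longrightarrow\nu(Bu)
\qquad\text{as $t\to0$.}
\end{equation}

Take first $u=h$. By \eqref{eq.h}, the second term of \eqref{eq.key} is zero and $\nu_t(h)\to1$. Thus $\la_t$ is differentiable at $0$, and
\begin{equation}\label{eq.dlambda}
\frac{d}{dt}\Big|_{t=0}\log\la_t=\nu(Bh).
\end{equation}
Take next $u=Rg$, with $g\in C^1$. The first term of \eqref{eq.key} tends to zero, by \eqref{eq.dlambda} and because $\nu_t(Rg)\to\nu(Rg)=0$. By \eqref{eq.poisson}, the second term equals $(\nu_t(g)-\nu(g))/t$. Thus
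\begin{equation}\label{eq.dnu}
\frac{d}{dt}\Big|_{t=0}\nu_t(g)=\nu(BRg).
\end{equation}

The operator $B$ involves no derivative of $\xi$. By Lemma~\ref{l.continuity}, the right sides of \eqref{eq.dlambda} and \eqref{eq.dnu} are therefore continuous functions of
\[
(p,\xi,g)\in U\times E_0\times C^1,
\qquad\text{where } E_0=C^0(M,\R^N)\times C^0 .
\]
Both formulas hold at every $p\in U$, so they may be integrated along segments, which gives \eqref{eq.ftc}. The inclusions $E\subset E_0$ and $C^{1+\beta}\subset C^1$ are compact by the Arzel\`a--Ascoli theorem. Now apply Lemma~\ref{l.criterion} with $W=\R$, taking $V=V_0=\R$ for $\log\la$, and $V=C^{1+\beta}$, $V_0=C^1$ for $\nu$. It shows that both maps are $C^1$ on $U$. In view of Subsection~\ref{ss.charts}, Theorem~\ref{thm.B} is proved. \qed

\subsection{Differentiability of the pressure and the maximal entropy measure}

We now prove Theorem~\ref{thm.A}. We first check that $(f,\phi)\in\cU$ whenever $f\in\cF^r$ and $\phi$ satisfies (P$'$). By (H2), a point has at most $q$ preimages in $\cA$, so (H1) gives
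\[
\theta(f)\le\frac{(d-q)\sigma^{-1}+qL}{d}\le\Theta .
\]
The last step uses $1+(L-1)^\alpha\ge L$, which holds if $\alpha=1$ or $L\le2$. Each function $\dist(x_0,\cdot)$ is $(2,\alpha)$-H\"older on balls of radius $\delta\le1$, so the definition of $m$ gives $\Delta\le2m\Delta^\alpha$. Since $e^\vep\Theta<1$, we conclude from \eqref{eq.constants} that
\[
\tau\le e^\vep\Theta\,(1+\vep\Delta)\le e^\vep\Theta+\vep\Delta\le e^\vep\Theta+2m\vep L^\alpha\Delta^\alpha<1 .
\]

(i) By Theorem~\ref{thm.VV}, $\Ptop(f,\phi)=\log\la$ on $\cF^r$. The assertion follows from Theorem~\ref{thm.B} and from \eqref{eq.dlambda} with $\chi=0$.

(ii) Let $\phi\equiv0$. Then $\cL1=d$, so $\la=d$ and $h=1$. For $u,g\in C^1$, \eqref{eq.limit} gives
\[
\nu\big(u\cdot(g\circ f^n)\big)=\nu\big(g\,\tL^nu\big)\longrightarrow\nu(g)\,\nu(u).
\]
The equality with $u=1$ shows that $\nu$ is invariant, and the limit shows that it is mixing, hence ergodic. By Theorem~\ref{thm.VV}, maximal entropy measures exist and are absolutely continuous with respect to the unique eigenmeasure $\nu$. Being invariant, they all coincide with $\nu$. So $\mu_f=\nu$. Since restriction $(C^{1+\beta})^*\to(C^2)^*$ is a bounded linear map, Theorem~\ref{thm.B} shows that $f\mapsto\mu_f\in(C^2)^*$ is $C^1$. The formula for the derivative is \eqref{eq.dnu} with $\chi=0$, because here $D(Rg)=\sum_{n\ge0}D(\tL^ng)$, with uniform convergence.

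(iii) This follows from (ii) and the chain rule, since the pairing $(C^2)^*\times C^2\to\R$ is bounded and bilinear. \qed

\section{Further consequences and an example}\label{s.appl}

\subsection{Differentiability of the transfer operator}

The proof above never differentiates $\cL$ in an operator norm. That property, which is \cite[Theorem~A]{BCV16}, also follows from \eqref{eq.dL} and Lemma~\ref{l.criterion}.

\begin{corollary}
Let $r\ge1$ be an integer, $\beta\in(0,1)$ and $\phi\in C^{r+\beta}$. Then $f\mapsto\cL_{f,\phi}$ is a $C^1$ map from the $C^{r+\beta}$ local diffeomorphisms of $M$ to the bounded operators $C^{r+\beta}\to C^{r-1}$.
\end{corollary}

\begin{proof}
Formula \eqref{eq.dL} holds at every local diffeomorphism. Take $\chi=0$ and put $A(F,H,u)=\cL(Bu)$. In local coordinates, the derivatives of this function at $x$ up to order $r-1$ are continuous functions of the $r$-jets of $F,H,u,\phi$ at the preimages of $x$. So $A$ is continuous from the $C^r$ topologies to $C^{r-1}$. By \eqref{eq.dL}, identity \eqref{eq.ftc} holds at each point of $M$, and hence in $C^{r-1}$. Apply Lemma~\ref{l.criterion} with $W=C^{r-1}$, using the compactness of $C^{r+\beta}\subset C^r$ for both $H$ and $u$.
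\end{proof}

\subsection{Analyticity with respect to the potential}

The usual perturbation argument \cite{Ka66} turns Proposition~\ref{p.gap} into the following $C^1$ counterpart of \cite[Theorem~B]{BCV16}. We do not revisit the other function spaces in that theorem, nor the limit theorems of \cite{BCV16}.

\begin{corollary}
For fixed $f$, the objects $\la\in\R$, $h\in C^1$ and $\nu,\,h\nu\in(C^1)^*$ are analytic functions of $\phi$ on $\{\phi\in C^1:(f,\phi)\in\cU\}$.
\end{corollary}

\begin{proof}
Fix $\phi_0$ in this set, with eigenmeasure $\nu_0$ and eigenvalue $\la_0$. The expansion $\cL_{f,\phi_0+\chi}\,u=\sum_{k\ge0}\cL_{f,\phi_0}(\chi^ku)/k!$ converges in operator norm on the Banach algebra $C^1$. By \eqref{eq.gap} and \eqref{eq.h}, $\la_0$ is an algebraically simple isolated eigenvalue of the complexified operator. For $\phi$ near $\phi_0$, the integral $Q=\frac1{2\pi i}\oint(z-\cL_{f,\phi})^{-1}dz$ over a small circle around $\la_0$ is therefore a rank one projection, analytic in $\phi$. By Lemma~\ref{l.continuity} the circle encloses $\la$, so $Qg=\nu(g)h$. Finally, $h=Q1$, $\nu=(\nu_0\circ Q)/\nu_0(h)$ and $\la=\nu(\cL1)$.
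\end{proof}

\subsection{A bifurcation of the doubling map}

For $s\in[0,1]$ let
\[
G_s(x)=\frac12\int_0^x\Big(1+s\cos\pi z+\frac s2\cos2\pi z\Big)\,dz .
\]
The integrand is at least $1/4$, and $G_s(x+2)=G_s(x)+1$. So $G_s^{-1}$ induces a local diffeomorphism $f_s$ of $\R/\mathbb Z$ of degree two, and $f_0$ is the doubling map. The fixed point $0$ has multiplier $4/(2+3s)$, so it is indifferent at $s=2/3$ and attracting for $s>2/3$. Nevertheless
\[
\tau(f_s,0)=\max_x\frac{G_s'(x)+G_s'(x+1)}2=\frac{2+s}4<1 .
\]
By Theorem~\ref{thm.B}, the eigenmeasure of $(f_s,0)$, that is, the invariant probability measure with constant Jacobian $2$, is a $C^1$ function of $s$ with values in $(C^{1+\beta})^*$ across the bifurcation.

\end{document}
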